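\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dko}{d_{\mathrm{Kol}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dwb}{d_{\mathrm W_\beta}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
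\title{Optimal rates of stable approximation for dependent sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the distance between a sum of locally dependent heavy-tailed random vectors and an $\al$-stable law, for every $\al\in(0,2)$. The dependency graph is arbitrary, the summands need not be integrable, and large values may cluster. The bounds hold in Kolmogorov distance, in the Wasserstein-type distance of Chen, Nourdin, Xu, Yang and Zhang \cite{CNXYZ}, and, under a smoothness condition, in total variation. They give the rates known for independent summands, multiplied by the size of a neighbourhood, and this is optimal. The proof rests on an exponential formula for the law of the sum, viewed as an operator on band-limited functions. We apply the results to weighted random graphs, $U$-statistics and stationary sequences with infinite memory, and we obtain a Berry--Esseen bound in the Kesten--Kozlov--Spitzer theorem for random walk in random environment.
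\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A sum of many heavy-tailed terms is typically close to a non-Gaussian stable law, even when the terms are dependent. This paper determines how close it is when the dependence is local.

For independent terms the answer is well understood. Stein's method for stable laws was developed by Xu \cite{Xu} and by Chen, Nourdin and Xu \cite{CNX} for $\al>1$, and by Chen, Nourdin, Xu, Yang and Zhang \cite{CNXYZ} for $\al\le1$. Later work treats random vectors \cite{CNXY}, processes \cite{CDH}, and total variation distance \cite{LXY}, the last in response to a conjecture of Davydov and Nagaev \cite{DN}. The benchmark is the rate for $n$ Pareto variables,
\begin{equation}\label{e:rate}
\epsilon_n=\begin{cases} n^{-1},&\al<1,\\ n^{-1}\log^2(en),&\al=1,\\ n^{1-2/\al},&\al>1.\end{cases}
\end{equation}
The authors of \cite{CNXYZ} name models with complex dependence, such as random graphs, as the purpose of the theory. The limit theorems in all these papers, however, concern independent summands.

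For normal approximation there is a mature theory under local dependence \cite{CS,CSZ,Jan}. For stable laws the general results are qualitative \cite{JK,DH,BJMW}. The closest quantitative work that we know is that of Heinrich on $m$-dependent and $\psi$-mixing sequences \cite{He82,He87}, and that of Decreusefond, Schulte and Th\"ale \cite{DST} on a geometric $U$-statistic. We know of no Berry--Esseen bound for stable limits on general dependency graphs, and of no such bound in total variation.

There are three obstacles. First, Stein's equation leads to terms $\E[X_if'(W)]$, which are hard to localize when $X_i$ has no mean. Second, one large value usually makes several neighbouring summands large, so the marginal laws do not determine the limit. Third, the Kolmogorov and total variation distances require control at high frequencies, which is normally supplied by independence.

We keep the generator $\cL$ of the stable law as the object of comparison, but we do not solve Stein's equation. We show instead that, on band-limited functions, convolution with the law of the sum $W$ equals $\exp(\cG+\mathcal R)$. Here $\cG$ is an explicit generator computed from single neighbourhoods, and $\mathcal R$ is of second order. Since the error sits in the exponent, it is damped by the stable semigroup, and all three distances can be read from one formula.

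Several earlier ideas enter the proof. Writing the characteristic function of an $m$-dependent sum as a product of successive ratios is Heinrich's method \cite{He82}. The induction over subsets is that of Dobrushin \cite{Do} and of the Lov\'asz local lemma; see \cite{SS}, and \cite{Bar} for a complex version. The sets over which we expand are a variant of the trees of Alon \cite{Al}, which also underlie recent work on counting versions of the local lemma. The operator $\cG$ is analogous to the compound Poisson approximant of \cite{BCL} and to the difference formula for the limiting L\'evy measure in \cite{JK,BJMW}.

\subsection{Statement of results}
Fix $d\ge1$ and $\al\in(0,2)$. An $\al$-stable L\'evy process $(Z_s)_{s\ge0}$ in $\R^d$ has generator
\begin{equation}\label{e:gen}
\cL g(x)=v\cdot\nabla g(x)+\int_{\mathbb S}\int_0^\infty\big[g(x+r\theta)-g(x)-{\bf 1}_{r\le1}\,r\theta\cdot\nabla g(x)\big]\frac{dr}{r^{1+\al}}\,\sigma(d\theta),
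\end{equation}
where $v\in\R^d$ and $\sigma$ is a finite measure on the unit sphere $\mathbb S$. We write $Z=Z_1$. Our only assumption on the target is that, for some $K\ge1$,
\begin{equation}\label{e:nd}
\sigma(\mathbb S)\le K,\qquad \int(u\cdot\theta)^2\,\sigma(d\theta)\ge K^{-1}\quad\text{for all }u\in\mathbb S.
\end{equation}
Totally skewed laws and singular spectral measures are therefore allowed.

We let $\dko(W,Z)$ be the supremum of $|\PP(W\in E)-\PP(Z\in E)|$ over convex Borel sets $E$. For $d=1$ this is the Kolmogorov distance up to a factor $2$. The supremum over all Borel sets is $\dtv(W,Z)$. For $0<\beta<\al\wedge1$ we put, as in \cite{CNXYZ},
\[
\dwb(W,Z)=\sup\big\{|\E h(W)-\E h(Z)|:\ |h(x)-h(y)|\le|x-y|\wedge|x-y|^\beta\big\}.
\]
Positive constants $c,C$ depend only on $\al,\beta,\gamma,d,K$, where $\gamma$ is introduced below. In Theorems \ref{t:3} and \ref{t:kks} they may depend on the law of the model.

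Let $\cB_t$ be the space of bounded continuous functions $\R^d\to\mathbb C$ whose Fourier transform is supported in $\{|\lambda|\le t\}$, with the supremum norm. We write $\|\cdot\|_t$ for the operator norm on $\cB_t$, and $\tau_xg=g(\cdot+x)$.

Let $X_1,\dots,X_n$ be random vectors in $\R^d$ with a \emph{dependency graph} on $[n]=\{1,\dots,n\}$. This means that two families indexed by disjoint sets with no edge between them are independent. We write $N[A]$ for the union of $A$ and its neighbours. The next definition records which summands may be large together.

\begin{definition}\label{d:rule}
A \emph{cluster rule} consists of an increasing map $A\mapsto\overline A\supseteq A$ on subsets of $[n]$, with $\overline\emptyset=\emptyset$, and of sets $B_i$ such that $N[\overline A]\subseteq\bigcup_{i\in A}B_i$ for all $A$. We let $p_i(t)$ be the least number such that
\[
\E\big[\,t|X_i|\wedge2\ \big|\ X_j,\ j\in A\big]\le p_i(t)\quad\text{a.s., whenever }i\notin\overline A.
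\]
\end{definition}

Every dependency graph has the \emph{standard rule} $\overline A=N[A]$. For this rule $B_i$ is the ball of radius $2$ around $i$, and $p_i(t)=\E[t|X_i|\wedge2]$. It places no restriction on the joint law of neighbours. Other rules are useful for dense graphs, as in Example 2.

Given a cluster rule, put $W=\sum_iX_i$ and
\[
Y_i=\sum_{j<i,\ j\in\overline{\{i\}}}X_j,\qquad \cG g(x)=\sum_{i=1}^n\E\big[g(x+Y_i+X_i)-g(x+Y_i)\big].
\]
The error is measured by a pair term $\fb$ and by the discrepancy $\Delta$ between the two generators:
\[
q_i(t)=\sum_{j\in B_i}p_j(t),\qquad \fb(t)=\sum_{i=1}^np_i(t)q_i(t),\qquad \Delta(t)=\|\cG-\cL\|_t,\qquad \Theta=\fb+\Delta.
\]
All these functions are nondecreasing. Finally, $s_W(t)$ is the distance, in total variation norm, from the law of $W$ to the finite complex measures whose Fourier transform vanishes outside $\{|\lambda|\le t\}$.

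Our first result is an intrinsic bound.

\begin{theorem}\label{t:1}
Assume \eqref{e:nd}. There are $c,C>0$ with the following property. Let $T\ge1$ be such that $\max_iq_i(T)\le\frac1{100}$ and $\Theta(t)\le ct^\al$ for $1\le t\le T$, and set
\[
\eta=T^{-1}+\sup_{1\le t\le T}e^{-ct^\al}\Theta(t).
\]
Then:
\begin{itemize}
\item[i)] $\dko(W,Z)\le C\eta$;
\item[ii)] $\dtv(W,Z)\le C\big(\eta+s_W(T/8)\big)$;
\item[iii)] $\dwb(W,Z)\le C\big(\eta+\sum_{j\ge0}2^{j\beta}\Theta(2^{-j})\big)$, provided $\E|W|^\beta<\infty$;
\item[iv)] conversely, $\Delta(1)\le C\big(\fb(1)+\dtv(W,Z)\wedge\dwb(W,Z)\big)$.
\end{itemize}
\end{theorem}

A rate of convergence requires a second-order condition on tails, as it does for independent summands. For $0<t\le1$ let $\fp(t)$ be $t^\al$, $t\log(e/t)$ or $t$, according as $\al<1$, $\al=1$ or $\al>1$. A tail of order $x^{-\al}$ gives $\E[t|X|\wedge2]=O(\fp(t))$, and $\epsilon_n=n\,\fp(n^{-1/\al})^2$. From now on $\al<\gamma\le\min(2\al,2)$.

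\begin{definition}\label{d:D}
We write $Y\in\cD_{\al,\gamma}(K)$ if there is an operator $\cL_Y$ of the form \eqref{e:gen}, possibly degenerate, such that
\[
\|\E\tau_Y-I-\cL_Y\|_t\le K\big(t^\gamma+\fp(t)^2\big),\qquad 0<t\le1.
\]
\end{definition}

Pareto variables satisfy this with $\gamma=\min(2\al,2)$. So does any real variable with $\PP(\pm Y>x)=c_\pm x^{-\al}+O(x^{-\gamma})$, if $1<\gamma<2$. Appendix \ref{a:tails} proves these facts and covers $\gamma<1$.

\begin{theorem}\label{t:2}
Let $S_n=X_1+\dots+X_n$, and fix a cluster rule with $D=\max_i|B_i|$. Assume that $p_i(t)\le K\fp(t)$ for $t\le1$, and that $Y_i$ and $Y_i+X_i$ belong to $\cD_{\al,\gamma}(K_i)$, where $\sum_iK_i\le Kn$. Assume that
\[
\cL=\frac1n\sum_{i=1}^n\big(\cL_{Y_i+X_i}-\cL_{Y_i}\big)
\]
is a stable generator satisfying \eqref{e:nd}, and let $(Z_s)$ be the associated process.

\noindent i) Let $\delta_n=D\epsilon_n+n^{1-\gamma/\al}$. If $\delta_n\le c$, then
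\begin{equation}\label{e:main}
\dko(S_n,Z_n)+\dwb\big(n^{-1/\al}S_n,n^{-1/\al}Z_n\big)\le C\delta_n.
\end{equation}

\noindent ii) Suppose that $\sum_i|B_i|\le Kn$ and $D\le(\log n)^K$, with $D\le K$ if $\al=1$. Then, for $n\ge C$, \eqref{e:main} holds with $\delta_n=\epsilon_n+n^{1-\gamma/\al}$. If moreover
\begin{equation}\label{e:S}
\dtv\big(S_n,\ V+U_1+\dots+U_m\big)\le K/n
\end{equation}
for some $m\ge n/K$ and independent $V,U_1,\dots,U_m$, the $U_j$ being uniform on $[0,1/K]^d$, then also $\dtv(S_n,Z_n)\le C\delta_n$.
\end{theorem}

\begin{remark}\label{r:sharp}
The law of $n^{-1/\al}Z_n$ is a translate of that of $Z$. For $\gamma=\min(2\al,2)$ the bound is of order $D\epsilon_n$. Appendix \ref{a:sharp} shows that this order is attained, for every $\al$, in all three distances. Some condition like \eqref{e:S} is needed for total variation, since the other hypotheses allow discrete sums.
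\end{remark}

The next result allows dependence of infinite range.

\begin{theorem}\label{t:3}
Let $(X_i)$ be a real stationary sequence with $\E[t|X_1|\wedge2]\le K\fp(t)$ for $t\le1$. Assume that, for each $r\ge1$, it can be coupled with an $r$-dependent sequence $(X_i^{(r)})$ so that $\sup_i\E[|X_i-X_i^{(r)}|\wedge1]\le Ke^{-r/K}$. Let $\E e^{i\lambda Z_s}=e^{s\psi(\lambda)}$ for a non-degenerate $\al$-stable process, and assume that
\begin{equation}\label{e:incr}
\big|\E e^{i\lambda S_{r+1}}-\E e^{i\lambda S_r}-\psi(\lambda)\big|\le K\big(|\lambda|^\gamma+r\,\fp(|\lambda|)^2+e^{-r/K}\big)
\end{equation}
for $r\ge1$ and $0<|\lambda|\le1$. Then $\dko(S_n,Z_n)\le C\big(n^{1-\gamma/\al}+\epsilon_n\log n\big)$.
\end{theorem}

We do not claim that the factor $\log n$ is necessary.

\subsection{Examples and application}
Our first example is the sum of $|\xi_a-\xi_b|$ over the edges of a sparse random graph with Pareto vertex weights. Large values cluster here, and we obtain the rate $\epsilon_n$ in total variation. The second example concerns heavy-tailed $U$-statistics, such as the Riesz energy of random points.

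The third is random walk in random environment. Let $(\omega_x)_{x\in\mathbb Z}$ be i.i.d.\ in $(0,1)$. Given $\omega$, the walk starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Let $H_n$ be the hitting time of $n$, and put
\[
\rho_x=\frac{1-\omega_x}{\omega_x},\qquad m(z)=\E\rho_0^z,\qquad M=\sum_{j\ge0}\rho_0\rho_{-1}\cdots\rho_{-j}.
\]
Kesten, Kozlov and Spitzer \cite{KKS} proved that $H_n$ has an $\al$-stable limit when $m(\al)=1$ with $0<\al<2$, under mild further conditions. Berry--Esseen bounds are known in the Gaussian regime $\al>2$ \cite{GP}. The following seems to be the first one in the stable regime.

\begin{theorem}\label{t:kks}
Let $\al\in(0,2)\setminus\{1\}$. Assume that $\rho_0$ has a density, that $m(z)<\infty$ for some real $z>\gamma$, and that $z=\al$ is the unique solution of $m(z)=1$ with $\al\le\Re z\le\gamma$. Put $v=m(1)/(1-m(1))$ if $\gamma\ge1$, and $v=0$ otherwise. Let $Q=\E[(1+M)^\al-M^\al]$ and
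\[
\E e^{i\lambda Z}=\exp\Big(-\frac{\pi Q^2}{m'(\al)\sin\pi\al}\,(-i\lambda)^\al\Big).
\]
Then, under the annealed law,
\[
\dko\Big(\frac{H_n-(1+2v)n}{2n^{1/\al}},\,Z\Big)\le C\big(n^{1-\gamma/\al}+\epsilon_n\log n\big).
\]
If $\omega_0$ has the law $\mathrm{Beta}(\al+b,b)$ with $b>0$, then the bound $C\epsilon_n\log n$ holds with $v=b/(\al-1)$ and no further assumption.
\end{theorem}

If $\rho_0$ has a density, $m(\al)=1$, and $m$ is finite beyond $\al$, then some $\gamma>\al$ is admissible, by the Riemann--Lebesgue lemma. The rate is then polynomial. For $\al<1$ the scale of $Z$ agrees with the one found in \cite{ESZ}.

\subsection{Plan of the paper}
Section \ref{s:prelim} collects facts on stable densities and band-limited functions. Section \ref{s:exp} contains the exponential formula and the proof of Theorem \ref{t:1}. Theorems \ref{t:2} and \ref{t:3} are deduced in Section \ref{s:rates}. The examples, including Theorem \ref{t:kks}, occupy Section \ref{s:ex}. The appendix treats tail conditions and optimality.

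\section{Preliminaries}\label{s:prelim}

\subsection{Properties of stable densities}
Assume \eqref{e:nd}. Let $\pi_s$ be the density of $Z_s$, and let $P_s=\E\tau_{Z_s}$.

\begin{lemma}\label{l:dens}
We have $\|\pi_1\|_\infty\le C$ and $\|\nabla\pi_s\|_{L^1}\le Cs^{-1/\al}$. Moreover, $\PP(\operatorname{dist}(Z,\partial E)\le\varepsilon)\le C\varepsilon$ for every convex set $E$ and every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Since $Z_s$ has the law of a translate of $s^{1/\al}Z$, we may take $s=1$. Write $Z=Z'+Z''$ with independent terms, where $Z'$ is the compensated sum of the jumps of size at most $1$. The characteristic exponent $\psi_0$ of $Z'$ is smooth, with polynomially bounded derivatives. For $|\lambda|\ge1$,
\[
-\Re\psi_0(\lambda)\ge c\int(\lambda\cdot\theta)^2\sigma(d\theta)\int_0^{1/|\lambda|}r^{1-\al}dr\ge c|\lambda|^\al.
\]
Hence $Z'$ has a Schwartz density, with seminorms bounded in terms of $\al,d,K$. The $\varepsilon$-neighbourhood of the boundary of a convex set meets each unit cube in volume at most $C\varepsilon$. So all three claims hold for $Z'$, and they are preserved by adding $Z''$.
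\end{proof}

\subsection{Band-limited functions}
Bernstein's inequality states that $\|u\cdot\nabla g\|_\infty\le t|u|\,\|g\|_\infty$ for $g\in\cB_t$. Thus
\begin{equation}\label{e:bern}
\|\tau_x\|_t=1,\qquad \|\tau_x-I\|_t\le t|x|\wedge2.
\end{equation}
The translations generate a commutative Banach algebra $\mathfrak A_t$ of operators on $\cB_t$. By \eqref{e:bern}, $\E\tau_X$ is a Bochner integral in $\mathfrak A_t$ for every random vector $X$. Bernstein's inequality also shows that $\cL$ is bounded on $\cB_t$. By Dynkin's formula $P_s=e^{s\cL}$ there, so $\cL\in\mathfrak A_t$.

Fix an even Schwartz function $\kappa$ whose Fourier transform equals $1$ near $\{|\lambda|\le\frac12\}$ and vanishes for $|\lambda|\ge1$. Put
\[
\kappa_t(x)=t^d\kappa(tx),\qquad h_{[t]}=h*(\kappa_t-\kappa_{t/2}).
\]
The spectrum of $h_{[t]}$ lies in the annulus $\{t/4\le|\lambda|\le t\}$.

\begin{lemma}\label{l:damp}
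There is $c_0>0$ such that $\|P_1g\|_\infty\le Ce^{-c_0t^\al}\|g\|_\infty$ for every bounded $g$ with spectrum in $\{t/4\le|\lambda|\le t\}$.
\end{lemma}

\begin{proof}
Let $\chi_j$ be a Schwartz function whose Fourier transform equals $\lambda_j/(i|\lambda|^2)$ near $\{\frac14\le|\lambda|\le1\}$. Then $g=t^{d-1}\sum_j\partial_jg*\chi_j(t\,\cdot)$, so $\|g\|_\infty\le Ct^{-1}\|\nabla g\|_\infty$. The spectrum of $P_sg$ lies in the same annulus. Hence Lemma \ref{l:dens} gives
\[
\|P_sg\|_\infty\le Ct^{-1}s^{-1/\al}\|g\|_\infty.
\]
The factor on the right is $e^{-1}$ when $s=C't^{-\al}$ for a suitable $C'$. Iterate this bound $\lfloor1/s\rfloor$ times.
\end{proof}

\section{An exponential formula and Proof of Theorem \ref{t:1}}\label{s:exp}

\subsection{The exponential formula}
The following proposition contains all that we use about the dependence. It makes no reference to a target law. We prove it in Section \ref{s:pfprop}.

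\begin{proposition}\label{p:exp}
If $\max_iq_i(t)\le\frac1{100}$, then there is $\mathcal R\in\mathfrak A_t$ such that
\[
\E\tau_W=\exp(\cG+\mathcal R)\quad\text{on }\cB_t,\qquad \|\mathcal R\|_t\le11\,\fb(t).
\]
\end{proposition}

For $|\lambda|\le t$, the function $e^{i\lambda\cdot x}$ is an eigenvector of every element of $\mathfrak A_t$. Under the same hypothesis we therefore have
\begin{equation}\label{e:scalar}
\E e^{i\lambda\cdot W}=\exp\Big(\sum_{j=1}^n\E\big[e^{i\lambda\cdot Y_j}(e^{i\lambda\cdot X_j}-1)\big]+R(\lambda)\Big),\qquad|R(\lambda)|\le11\,\fb(t).
\end{equation}

\subsection{Proof of Theorem \ref{t:1}}
Take $c=\min(c_0/13,1/22)$, with $c_0$ from Lemma \ref{l:damp}. For $t\le T$, Proposition \ref{p:exp} and commutativity give
\begin{equation}\label{e:E}
\E\tau_W-P_1=(e^{\cE}-I)P_1\quad\text{on }\cB_t,\qquad \cE=\cG+\mathcal R-\cL,\qquad\|\cE\|_t\le11\,\Theta(t).
\end{equation}
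If $t\le1$, then $\|\cE\|_t\le\frac12$, and so
\begin{equation}\label{e:low}
|\E g(W)-\E g(Z)|\le C\Theta(t)\|g\|_\infty,\qquad g\in\cB_t.
\end{equation}
If $1\le t\le T$ and $g$ has spectrum in $\{t/4\le|\lambda|\le t\}$, then Lemma \ref{l:damp} yields
\begin{equation}\label{e:high}
|\E g(W)-\E g(Z)|\le C\Theta(t)\,e^{(11c-c_0)t^\al}\|g\|_\infty\le C\eta\,e^{-ct^\al}\|g\|_\infty.
\end{equation}
Let $2^J\le T<2^{J+1}$. Every $g\in\cB_{T/4}$ satisfies $g=g*\kappa_{2^J}=g*\kappa_1+\sum_{j=1}^Jg_{[2^j]}$. Summing \eqref{e:low} and \eqref{e:high}, we obtain
\begin{equation}\label{e:key}
|\E g(W)-\E g(Z)|\le C\eta\,\|g\|_\infty,\qquad g\in\cB_{T/4}.
\end{equation}
Below, $\mu_W$ and $\mu_Z$ are the laws of $W$ and $Z$, and $\mu=\mu_W-\mu_Z$.

\smallskip
i) We use the classical smoothing argument. Choose a probability density $\chi$ with spectrum in $\{|\lambda|\le T/4\}$ which gives mass $a\ge\frac34$ to the ball of radius $\varepsilon=C/T$. Put $\delta=\dko(W,Z)$. For convex $E$, let $E^\varepsilon$ and $E^{-\varepsilon}$ be its outer and inner parallel sets, which are convex.

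If $|y|\le\varepsilon$, then $E\subseteq E^\varepsilon-y\subseteq E^{2\varepsilon}$, so $\mu(E^\varepsilon-y)\ge\mu(E)-C\varepsilon$ by Lemma \ref{l:dens}. By \eqref{e:key},
\[
C\eta\ge\int\mu(E^\varepsilon-y)\chi(y)\,dy\ge a\big(\mu(E)-C\varepsilon\big)-(1-a)\delta.
\]
Using $E^{-\varepsilon}$ gives the same inequality for $-\mu(E)$. Taking the supremum over $E$, we find $(2a-1)\delta\le C(\eta+\varepsilon)\le C\eta$.

\smallskip
ii) Convolution with $\kappa_{T/4}$ fixes every measure with spectrum in $\{|\lambda|\le T/8\}$. Hence, in total variation norm, $\|\mu_W-\mu_W*\kappa_{T/4}\|\le Cs_W(T/8)$. Lemma \ref{l:dens} gives $\|\mu_Z-\mu_Z*\kappa_{T/4}\|\le C/T$, and \eqref{e:key} gives $\|\mu*\kappa_{T/4}\|\le C\eta$. Add the three bounds.

\smallskip
iii) Let $h$ be a test function for $\dwb$. Then
\[
\|h-h*\kappa_t\|_\infty+\|h_{[t]}\|_\infty\le C(t^{-1}\wedge t^{-\beta}).
\]
For $l\ge1$ write
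\[
h=h*\kappa_{2^{-l}}+\sum_{-l<j\le J}h_{[2^j]}+(h-h*\kappa_{2^J}).
\]
The last term contributes at most $C/T$ to $|\int h\,d\mu|$. We bound the terms with $j\le0$ by \eqref{e:low}, and those with $j\ge1$ by \eqref{e:high}. Finally,
\[
|h*\kappa_t(x)-h*\kappa_t(0)|\le C\big(|x|^\beta\wedge t^{1-\beta}|x|\big).
\]
So the contribution of the first term tends to $0$ as $l\to\infty$, by dominated convergence.

\smallskip
iv) Take $t=1$ in \eqref{e:E}. The drift generates isometries, and the rest of $\cL$ has norm at most $C$. Thus $\|P_1^{-1}\|_1\le C$. Since $\|\cE\|_1\le\frac12$,
\[
\Delta(1)-11\,\fb(1)\le\|\cE\|_1\le2\|e^{\cE}-I\|_1\le C\|\E\tau_W-P_1\|_1.
\]
The last norm is at most $C\dtv(W,Z)$. By \eqref{e:bern} it is also at most $C\dwb(W,Z)$. \qed

\subsection{Proof of Proposition \ref{p:exp}}\label{s:pfprop}
We drop $t$ from the notation. Put $z_j=\tau_{X_j}$ and $\Phi(V)=\E\prod_{j\in V}z_j$ for $V\subseteq[n]$. For $i\notin V$, let
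\[
w_{V,i}=\E\Big[(z_i-I)\prod_{j\in V\cap\overline{\{i\}}}z_j\Big].
\]
Let $\mathcal T_i$ be the family of sets $A\ni i$ in which every element can be reached from $i$, inside $A$, by steps $j\to k$ with $k\in B_j$. Note that $i\in B_i$, so $p_i\le q_i\le\frac1{100}$.

\begin{lemma}\label{l:expand}
Let $i\notin V$. There are $w(A)\in\mathfrak A_t$, for $A\in\mathcal T_i$, such that $w(\{i\})=w_{V,i}$, $\|w(A)\|\le\prod_{j\in A}p_j$, and
\[
\Phi(V\cup\{i\})-\Phi(V)=\sum_{A\in\mathcal T_i}w(A)\,\Phi\big(V\setminus N[\overline A]\big).
\]
\end{lemma}

\begin{proof}
A \emph{state} is a pair $(A,A')$ of disjoint sets, whose elements are called marked and deleted respectively. Its value is
\[
F(A,A')=\E\Big[\prod_{j\in A}(z_j-I)\prod_{j\in V\setminus(A\cup A')}z_j\Big].
\]
The left side of the lemma is $F(\{i\},\emptyset)$. If $V\setminus A'$ meets $N[\overline A]\setminus\overline A$, let $k$ be the least common element. Writing $z_k=I+(z_k-I)$, we get
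\[
F(A,A')=F(A,A'\cup\{k\})+F(A\cup\{k\},A').
\]
Otherwise we call the state terminal. Repeating this step expresses $F(\{i\},\emptyset)$ as a finite sum over terminal states.

Each newly marked vertex lies in $N[\overline A]\subseteq\bigcup_{j\in A}B_j$. So the marked set always belongs to $\mathcal T_i$. Distinct branches end with distinct marked sets, because at their first split one branch marks $k$ and the other deletes it for good.

Let $(A,A')$ be terminal. Since the rule is increasing, $A'\subseteq N[\overline A]$. Hence $V\setminus(A\cup A')$ consists of a subset of $\overline A$ together with the whole of $V\setminus N[\overline A]$. No edge joins $\overline A$ to the latter set. By independence, $F(A,A')=w(A)\Phi(V\setminus N[\overline A])$, where
\[
w(A)=\E\Big[\prod_{j\in A}(z_j-I)\prod_{j\in(V\cap\overline A)\setminus(A\cup A')}z_j\Big].
\]
By \eqref{e:bern}, $\|w(A)\|\le\E\prod_{j\in A}(t|X_j|\wedge2)$. Each marked vertex lies outside the closure of those marked before it. Successive conditioning, starting from the last one, gives $\|w(A)\|\le\prod_{j\in A}p_j$.

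The branch which always deletes yields $w(\{i\})=w_{V,i}$. We put $w(A)=0$ for sets $A$ that do not occur.
\end{proof}

\begin{lemma}\label{l:trees}
Let $x_j=p_je^{3q_j}$. Then $\sum_{A\in\mathcal T_i,\,A\ne\{i\}}\prod_{j\in A}x_j\le3p_iq_i$.
\end{lemma}

\begin{proof}
Let $G_l(i)$ be the sum of $\prod_{j\in A}x_j$ over those $A\in\mathcal T_i$ in which every element is reached in at most $l$ steps. Then $G_0(i)=x_i\le1.1\,p_i$. Removing the root from a breadth-first spanning tree of $A$ shows that
\[
G_l(i)\le x_i\prod_{k\in B_i}\big(1+G_{l-1}(k)\big).
\]
By induction on $l$, we get $G_l(i)\le x_ie^{2q_i}\le2p_i$ for all $i$. The sum in the lemma is therefore at most $x_i(e^{2q_i}-1)\le3p_iq_i$.
\end{proof}

We now show, by induction on $|V|$, that for each $i\notin V$ there is $u_{V,i}\in\mathfrak A_t$ with
\begin{equation}\label{e:ind}
\Phi(V\cup\{i\})=(I+u_{V,i})\Phi(V),\qquad\|u_{V,i}-w_{V,i}\|\le7p_iq_i.
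\end{equation}
This bound implies $\|u_{V,i}\|\le2p_i$. Hence $I+u_{V,i}$ is invertible, and
\[
\|(I+u_{V,i})^{-1}-I\|\le(1-2p_i)^{-1}-1\le e^{3p_i}-1.
\]

Assume \eqref{e:ind} for all proper subsets of $V$, and let $A\in\mathcal T_i$. Remove the elements of $V\cap N[\overline A]$ from $V$ one at a time. This gives $\Phi(V\setminus N[\overline A])=(I+y_A)\Phi(V)$, where
\[
1+\|y_A\|\le\exp\Big(3\sum_{k\in N[\overline A]}p_k\Big)\le\prod_{j\in A}e^{3q_j}.
\]
By Lemma \ref{l:expand}, the identity in \eqref{e:ind} holds with $u_{V,i}=\sum_Aw(A)(I+y_A)$. By Lemma \ref{l:trees},
\[
\|u_{V,i}-w_{V,i}\|\le p_i(e^{3q_i}-1)+3p_iq_i\le7p_iq_i.
\]
This completes the induction.

Finally, take $V=[i-1]$ and write $u_i,w_i$ for the corresponding elements. Then $\sum_iw_i=\cG$ and
\[
\E\tau_W=\prod_i(I+u_i)=\exp\sum_i\log(I+u_i).
\]
Since $\|\log(I+u_i)-u_i\|\le\|u_i\|^2\le4p_iq_i$, the proposition follows. \qed

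\section{Proof of Theorems \ref{t:2} and \ref{t:3}}\label{s:rates}

We use the elementary inequalities
\begin{equation}\label{e:p}
\fp(tu)\le t^{\al\wedge1}\fp(u)\quad(1\le t\le1/u),\qquad \max(n^{-1},n^{-1/\al})\le\fp(n^{-1/\al})\le\epsilon_n.
\end{equation}
Note also that $\gamma\le2(\al\wedge1)\le\al+1$.

\subsection{Proof of Theorem \ref{t:2}}
We apply Theorem \ref{t:1} to $W=n^{-1/\al}S_n$. The target is $n^{-1/\al}Z_n$, whose spectral measure is again $\sigma$. For $t\le n^{1/\al}$ and $u=tn^{-1/\al}$, the hypotheses give
\begin{equation}\label{e:theta}
q_i(t)\le KD\,\fp(u),\qquad\Theta(t)\le Cnu^\gamma+C\fp(u)^2\sum_i|B_i|.
\end{equation}
In both parts of the theorem, with the corresponding $\delta_n$, it follows that
\[
\Theta(t)\le C\delta_nt^\al\quad(t\le1),\qquad\Theta(t)\le C\delta_nt^{\al+1}\quad(1\le t\le n^{1/\al}).
\]
The supremum in $\eta$ and the series in Theorem \ref{t:1} iii) are thus at most $C\delta_n$. Also $\PP(|X_i|>x)\le K\fp(1/x)$ for $x\ge1$, so $\E|W|^\beta<\infty$. It remains to find an admissible $T\le n^{1/\al}$ with $1/T\le C\delta_n$.

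\smallskip
i) Take $T=c'/\delta_n$, with $c'$ small. By \eqref{e:p}, we have $T\le n^{1/\al}$ and $q_i(T)\le KDT\epsilon_n\le Kc'$. Moreover $\Theta(t)\le Cc't^\al$ on $[1,T]$. So $T$ is admissible as soon as $\delta_n\le c'$.

\smallskip
ii) Take $T=u_0n^{1/\al}$. If $\al=1$, let $u_0$ be a small constant. If $\al\ne1$, let $u_0=n^{-a}$ with $a=\min(|1-1/\al|,\frac14)$. In both cases $1/T\le C\epsilon_n$, and $KD\fp(u_0)\le\frac1{100}$ for large $n$. Since $t^\al=nu^\al$, \eqref{e:theta} gives
\[
t^{-\al}\Theta(t)\le C\big(u^{\gamma-\al}+u^{-\al}\fp(u)^2\big).
\]
The right side is small for $u\le u_0$, so $T$ is admissible.

For total variation we must bound $s_W(T/8)=s_{S_n}(u_0/8)$. The sum of $l\ge2$ independent uniform variables on $[0,1/K]$ has a unimodal density with maximum $O(l^{-1/2})$. So its derivative has $L^1$ norm $O(l^{-1/2})$. Let $f$ be the density of $U_1+\dots+U_m$. Splitting the sum into $k$ groups shows that the derivatives of $f$ of order $k$ have $L^1$ norm at most $C_kn^{-k/2}$. All moments of $\kappa$ of positive order vanish, so Taylor's formula gives
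\[
\|f-f*\kappa_{u_0/8}\|_{L^1}\le C_k(nu_0^2)^{-k/2}.
\]
With $k=4$ this is at most $C/n$. By \eqref{e:S}, $s_{S_n}(u_0/8)\le C/n\le C\epsilon_n$, and Theorem \ref{t:1} ii) applies. \qed

\subsection{Proof of Theorem \ref{t:3}}
We may assume that $n$ is large. Put
\[
\delta_n=n^{1-\gamma/\al}+\epsilon_n\log n,\qquad T=c'/\delta_n,\qquad\lambda_0=n^{-3/(\al\wedge1)},
\]
with $c'$ small. By Esseen's inequality and Lemma \ref{l:dens},
\begin{equation}\label{e:esseen}
\dko(S_n,Z_n)\le\frac CT+C\int_0^{Tn^{-1/\al}}\big|\E e^{i\lambda S_n}-e^{n\psi(\lambda)}\big|\frac{d\lambda}\lambda.
\end{equation}
We have $|\psi(\lambda)|\le C\fp(\lambda)$ for $0<\lambda\le1$. Hence both characteristic functions are within $Cn\fp(\lambda)$ of $1$, and the range $\lambda\le\lambda_0$ contributes $O(1/n)$.

Choose $r=\lceil A\log n\rceil$, with $A$ so large that $Ke^{-r/K}\le n^{-2}\fp(\lambda_0)^2$. Let $S_n^{(r)}=\sum_{j\le n}X_j^{(r)}$. Replacing $S_n$ by $S_n^{(r)}$ in the remaining range changes the integral by $O(1/n)$.

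The variables $X_j^{(r)}$ have the dependency graph with edges $0<|j-k|\le r$. We use its standard rule. For $\lambda_0\le\lambda\le Tn^{-1/\al}$ we have $p_j(\lambda)\le C\fp(\lambda)$ and, by \eqref{e:p}, $q_j(\lambda)\le Cr\fp(\lambda)\le Cc'$. So \eqref{e:scalar} applies.

By the coupling and \eqref{e:incr}, each term of \eqref{e:scalar} with $j>r$ equals $\psi(\lambda)+O(\lambda^\gamma+r\fp(\lambda)^2)$. Each term with $j\le r$ equals $\psi(\lambda)+O(\fp(\lambda))$. Therefore
\[
\E e^{i\lambda S_n^{(r)}}=e^{n\psi(\lambda)+R_n(\lambda)},\qquad|R_n(\lambda)|\le C\big(n\lambda^\gamma+nr\fp(\lambda)^2+r\fp(\lambda)\big).
\]
Write $\lambda=tn^{-1/\al}$. Then $|R_n|\le C\delta_nt^{(\al\wedge1)/2}$ for $t\le1$, and $|R_n|\le C\delta_nt^{\al+1}\le Cc't^\al$ for $1\le t\le T$. Since $n\Re\psi(\lambda)$ is a negative constant times $t^\al$, we obtain for small $c'$
\[
\big|\E e^{i\lambda S_n^{(r)}}-e^{n\psi(\lambda)}\big|\le C\delta_n\big(t^{(\al\wedge1)/2}+t^{\al+1}\big)e^{-ct^\al}.
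\]
Inserting this in \eqref{e:esseen} proves the theorem. \qed

\section{Three Examples}\label{s:ex}

\noindent{\it\underline{Example 1}: Weighted random graphs.}
Let $\al\notin\{\frac12,1\}$, and let $\Gamma$ be a graph with $n$ edges. For an edge $e$, let $k_e$ be the number of edges within distance $3$ of $e$ in the line graph. Assume that
\[
\sum_ek_e^5\le Kn,\qquad\max_ek_e\le(\log n)^K.
\]
For suitable $K$, this holds for large graphs of bounded degree. It also holds with high probability for Erd\H os--R\'enyi graphs of fixed mean degree. Give the vertices independent weights with $\PP(\xi_a>x)=x^{-\al}$ for $x\ge1$, and put
\[
S=\sum_{\{a,b\}\in\Gamma}|\xi_a-\xi_b|.
\]
We claim that, for $n\ge C$,
\begin{equation}\label{e:graph}
\dtv(S,Z^\Gamma)\le C\epsilon_n,
\end{equation}
where $Z^\Gamma$ is stable, with a suitable shift and with L\'evy measure
\[
\Big(\sum_a\deg(a)^\al\Big)\,\al x^{-1-\al}\,dx\quad\text{on }(0,\infty).
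\]
The marginal tails alone would suggest $\sum_a\deg(a)$. The power $\al$ is the effect of clustering.

We apply Theorem \ref{t:2} ii) to the line graph with its standard rule and $\gamma=\min(2\al,2)$. Clearly $p_e(t)\le C\fp(t)$.

Let $F$ be $Y_e$ or $Y_e+X_e$. It is a sum of at most $k_e$ edge terms and involves at most $2k_e$ weights. Let $l_a$ be the number of these terms that contain $a$. Let $\xi^*\ge\xi'$ be the two largest weights involved, with $\xi^*=\xi_{a^*}$. Then
\[
|F-l_{a^*}\xi^*|\le2k_e\xi',\qquad\PP(\xi'>x)\le Ck_e^2x^{-2\al}.
\]
For $g\in\cB_t$ with $\|g\|_\infty\le1$, put
\[
R=g(F)-g(0)-\sum_a\big(g(l_a\xi_a)-g(0)\big).
\]
Then $|R|\le Ck_e^2(t\xi'\wedge1)$. If $\al<\frac12$, this gives $\E|R|\le Ck_e^4t^{2\al}$. If $\al>\frac12$, then $R_0=F-\sum_al_a\xi_a$ is integrable. Since $|g'(x)-g'(0)|\le t(t|x|\wedge2)$,
\begin{align*}
\E|R-g'(0)R_0|&\le Ck_e^3\,\E\big[t\xi'(t\xi^*\wedge1)\big]\\
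&\le Ck_e^5\,t\int_1^\infty(tx\wedge1)x^{-1-\al}\int_1^xy^{-\al}\,dy\,dx\le Ck_e^5\,\fp(t)^2.
\end{align*}
The term $g'(0)\E R_0$ is a drift. By Appendix \ref{a:tails}, $\E\tau_{l\xi_a}-I$ is within $Cl^2t^2$ of a stable generator with L\'evy measure $l^\al\al x^{-1-\al}dx$. Hence $F\in\cD_{\al,\gamma}(Ck_e^5)$, and the L\'evy measure of $\cL_F$ has coefficient $\sum_al_a^\al$.

If $e$ is the $j$-th edge containing $a$, then $a$ contributes $j^\al-(j-1)^\al$ to the coefficient of $\cL_{Y_e+X_e}-\cL_{Y_e}$. Vertices outside $e$ contribute nothing. The sum over $e$ telescopes to $\sum_a\deg(a)^\al$, which is at most $2\sum_ek_e\le Cn$.

At least half of the edges have $k_e\le2K$. Choose greedily $cn$ of them at mutual distance at least $4$, and take one endpoint of each. This gives a set $\mathcal I$ of vertices with degrees in $[1,2K]$ and disjoint closed neighbourhoods. In particular $\sum_a\deg(a)^\al\ge cn$, so \eqref{e:nd} holds with a new constant.

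Given the weights outside $\mathcal I$, the variable $S$ is a constant plus independent terms, one for each $a\in\mathcal I$. Independently for each $a$, with probability at least $c$, all neighbours of $a$ have weight at most $2$. The term of $a$ is then affine in $\xi_a$ on $[2,3]$, with slope $\deg(a)$. So its law is a mixture that gives weight at least $c$ to the uniform law on an interval of fixed length. The number of $a$ for which this uniform component is chosen is at least $cn$, except with probability $e^{-cn}$. This proves \eqref{e:S}, and \eqref{e:graph} follows. \qed

\medskip
\noindent{\it\underline{Example 2}: $U$-statistics.}
Let $\xi_1,\dots,\xi_m$ be i.i.d., and let $S=\sum_{a<b}f(\xi_a,\xi_b)$ for a symmetric kernel $f$ with values in $\R^d$. Assume that $f(\xi_1,\xi_2)\in\cD_{\al,\gamma}(K)$, with a generator $\cL$ satisfying \eqref{e:nd}, and that
\[
\sup_x\PP\big(|f(x,\xi_1)|>y\big)\le Ky^{-\al}.
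\]
There are $n=\binom m2$ summands, and two pairs are adjacent when they intersect. This graph has diameter $2$, so the standard rule gives nothing.

Instead, let $\overline A$ consist of all pairs contained in the union of the pairs in $A$. We may take for $B_{\{a,b\}}$ the pairs meeting $\{a,b\}$, so $D\le2m$. A pair outside $\overline A$ contains an index not used by $A$, and hence $p_i(t)\le C\fp(t)$. All the $Y_i$ vanish. Theorem \ref{t:2} i) gives
\[
\dko(S,Z_n)\le Cm^{2-2\gamma/\al}+C\begin{cases}m^{-1},&\al<1,\\m^{-1}\log^2m,&\al=1,\\m^{3-4/\al},&\al>1.\end{cases}
\]
The bound tends to $0$ exactly when $\al<\frac43$. This is the range in which the stable scale $m^{2/\al}$ exceeds the usual scale $m^{3/2}$ of the linear Hoeffding term.

For example, take uniform points on the flat torus of dimension $k$ and the Riesz kernel $f(x,y)=\operatorname{dist}(x,y)^{-k/\al}$. The tail is then exactly a power, and we may take $\gamma=\min(2\al,2)$. Related functionals are studied in \cite{DST}. \qed

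\medskip
\noindent{\it\underline{Example 3}: Random walk in random environment.}
We prove Theorem \ref{t:kks}. Fix $0<a<\al\wedge1$. By strict convexity, $m<1$ on $(0,\al)$, so $M$ has finite moments of all positive orders below $\al$. For $\Re w\ge0$ put
\[
h(w)=\E(1+Mw)^{-1}.
\]
The next lemma is a Mellin transform version of the implicit renewal argument of Goldie \cite{Go}.

\begin{lemma}\label{l:mellin}
Let $c_*=\pi Q/(m'(\al)\sin\pi\al)$. For $\Re w\ge0$ and $0<|w|\le2$,
\[
h(w)=1-c_*w^\al-vw+h_1(w),\qquad|h_1(w)|+|wh_1'(w)|\le C|w|^\gamma.
\]
In the Beta case this holds with $\gamma=\min(2\al,2)$ and $v=b/(\al-1)$.
\end{lemma}

\begin{proof}
Mellin inversion for $y/(1+y)$ gives
\[
1-h(w)=\frac1{2\pi i}\int_{\Re z=a}\frac{\pi}{\sin\pi z}\,w^z\,\E M^z\,dz.
\]
We have $M=\rho_0(1+M')$, where $M'$ is a copy of $M$ independent of $\rho_0$. Hence
\[
\E M^z=\frac{m(z)}{1-m(z)}\,\E\big[(1+M)^z-M^z\big].
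\]
The last expectation is holomorphic for $0<\Re z<\al+1$, and is $O(|z|)$ on closed substrips. Also $m(z)\to0$ as $|\Im z|\to\infty$, uniformly on closed strips where $m$ is finite.

Since $\al\ne1$, we have $\gamma<\al+1$. Move the contour to $\Re z=\gamma'$, where $\gamma'$ is a non-integer slightly larger than $\gamma$. The only poles crossed are $\al$ and the positive integers up to $\gamma$. The pole $\al$ contributes $c_*w^\al$. The poles $1$ and $2$, if crossed, contribute $vw$ and a multiple of $w^2$. On the new line $|w^z/\sin\pi z|\le C|w|^{\gamma'}e^{-\pi|\Im z|/2}$, which bounds the remaining integral and its derivative.

In the Beta case $(1+M)^{-1}$ has the law $\mathrm{Beta}(\al,b)$ \cite{CL}. Thus
\[
\E M^z=\frac{\Gamma(\al-z)\Gamma(b+z)}{\Gamma(\al)\Gamma(b)}.
\]
The only pole of this function with $0<\Re z<\al+1$ is $\al$, and its value at $1$ is $b/(\al-1)$. The same shift of contour applies.
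\end{proof}

Let $X_j$ be the number of left steps during the first passage from $j$ to $j+1$. The sequence $(X_j)$ is stationary, its terms are independent given $\omega$, and
\[
H_n=n+2\sum_{j=0}^{n-1}X_j.
\]
We check the hypotheses of Theorem \ref{t:3} with $\psi(\lambda)=iv\lambda-c_*Q(-i\lambda)^\al$. This will prove Theorem \ref{t:kks}. We write $\E_\omega$ for expectation given the environment.

\smallskip
\emph{Tails and coupling.} First-step analysis gives the standard formula $\E_\omega X_0=M$. By Jensen's inequality and Lemma \ref{l:mellin},
\[
\E[tX_0\wedge2]\le\E[tM\wedge2]\le3(1-h(t))\le C\fp(t).
\]
Drive each passage by its own independent uniform variables. Let $X_j^{(r)}=X_j$ if the passage avoids $j-r$, and $X_j^{(r)}=0$ otherwise. These variables are $r$-dependent. By the gambler's ruin formula,
\[
\PP(X_j\ne X_j^{(r)})\le\E[1\wedge\rho_{j-r+1}\cdots\rho_j]\le m(a)^r.
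\]

\smallskip
\emph{Reduction to $h$.} Let $0<\lambda\le1$, $\fp=\fp(\lambda)$, $s=e^{i\lambda}$ and $f_j=\E_\omega s^{X_j}$. Negative $\lambda$ follow by conjugation. We have $\E|1-f_j|\le C\fp$. First-step analysis gives
\begin{equation}\label{e:mob}
f_j^{-1}=1+\rho_j(1-sf_{j-1}).
\end{equation}
By stationarity, the difference of characteristic functions in \eqref{e:incr} is
\[
\psi_r=\E[(f_0-1)f_1\cdots f_r].
\]

During the passage from $1$ to $r+1$, let $J$ be the number of left steps taken from sites in $[1,r]$, and let $N$ be the number taken from $1$. Each of the latter is followed by an independent passage from $0$ to $1$. Hence $f_1\cdots f_r=\E_\omega[s^Jf_0^N]$.

The conditional law of $(J,N)$ depends only on $\omega_1,\dots,\omega_r$, which are independent of $f_0$. Also $J\le X_1+\dots+X_r$. So dropping $s^J$ changes $\psi_r$ by at most
\[
\E|f_0-1|\;\E|s^J-1|\le Cr\fp^2.
\]
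Given $\omega$, the variable $N$ is geometric with mean $L_r=\sum_{j=1}^r\rho_1\cdots\rho_j$. Thus $\E_\omega f_0^N=(1+L_r(1-f_0))^{-1}$. The limit $L=L_\infty$ has the law of $M$ and is independent of $f_0$, and $\E(L-L_r)^a\le Cm(a)^r$. Therefore
\[
\psi_r=\E\big[(f_0-1)h(1-f_0)\big]+O(r\fp^2+e^{-cr}).
\]
Write $L=\rho_1(1+L')$, where $L'$ has the law of $M$ and is independent of $f_1$. By \eqref{e:mob},
\[
1+L(1-sf_0)=f_1^{-1}\big(1+L'(1-f_1)\big).
\]
Taking reciprocals and expectations gives $\E h(1-sf_0)=\E[f_0h(1-f_0)]$. With $w=1-f_0$ and $u=(1-s)f_0$, we conclude that
\begin{equation}\label{e:psir}
\psi_r=\E\big[h(w+u)-h(w)\big]+O(r\fp^2+e^{-cr}).
\end{equation}

\smallskip
\emph{Expansion.} Equation \eqref{e:mob} can be written $1-f_j=\rho_jf_j\big((1-s)+s(1-f_{j-1})\big)$. Iterating it gives
\begin{equation}\label{e:series}
w=(1-s)\sum_{j\ge0}\rho_0\cdots\rho_{-j}\;s^jf_0\cdots f_{-j}.
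\end{equation}
In particular $|w|\le\lambda M$, while $|u|\le\lambda$. The segment from $w$ to $w+u$ lies in the closure of the half-disc of Lemma \ref{l:mellin}. We insert that lemma in \eqref{e:psir} and treat the three terms in turn.

The linear term contributes $-v\E u=iv\lambda+O(\fp^2)$.

The remainder $h_1$ contributes at most $C\E\int_0^1|u||w+xu|^{\gamma-1}dx$. For $\gamma\le1$ this is $O(\lambda^\gamma)$ directly. For $\gamma>1$ it is $O(\lambda^\gamma)$ because $\E M^{\gamma-1}<\infty$.

For the main term, put
\[
\zeta=(r+1)\lambda+\sum_{j=0}^r|1-f_{-j}|+\sum_{j>r}\rho_{-1}\cdots\rho_{-j},
\]
so that $\E[\zeta\wedge1]\le C(r\fp+e^{-cr})$. Since $\rho_0\le M$, \eqref{e:series} gives $|w-(1-s)M|\le3\lambda M\zeta$. Hence, when $\zeta$ is below a small constant, we have
\[
u=-i\lambda(1+O(\zeta)),\qquad w+xu=-i\lambda(M+x)(1+O(\zeta))\quad(0\le x\le1).
\]
Integrating $\al u(w+xu)^{\al-1}$ over $x\in[0,1]$, we obtain
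\[
(w+u)^\al-w^\al=(-i\lambda)^\al\big((1+M)^\al-M^\al\big)+O\big(\lambda^\al(1+M)^{(\al-1)_+}(\zeta\wedge1)\big).
\]
This remains true when $\zeta$ is not small, since the left side and the main term are each $O(\lambda^\al(1+M)^{(\al-1)_+})$.

If $\al<1$, the expected error is at most $C\lambda^\al(r\fp+e^{-cr})$. If $\al>1$, then $\E M<\infty$, and H\"older's inequality bounds the expected error by $C\lambda^\al(r\lambda+e^{-cr})^{2-\al}$. In both cases it is $O(r\fp^2+e^{-cr})$. Altogether,
\[
\psi_r=iv\lambda-c_*Q(-i\lambda)^\al+O(\lambda^\gamma+r\fp^2+e^{-cr}),
\]
which is \eqref{e:incr}. \qed

\appendix
\section{Auxiliary results}

\subsection{Tail conditions for Definition \ref{d:D}}\label{a:tails}
Let $\nu$ be the L\'evy measure in \eqref{e:gen}, and let $\nu_1$ be its restriction to $\{|y|>1\}$. By Bernstein's inequality, $\int(\tau_y-I)\,\nu_1(dy)$ is within $Ct^2$ of the generator with $v=0$, for all $t>0$. This settles the Pareto law.

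In general, let $\varrho$ be the law of $Y$ minus $\nu_1$. It remains to bound $\int(\tau_y-I)\,\varrho(dy)$, up to a drift. We have
\[
\|\tau_y-I\|_t\le t|y|\wedge2,\qquad\|\tau_y-I-y\cdot\nabla\|_t\le2\big(t|y|\wedge t^2|y|^2\big).
\]
Suppose that $|\varrho|(\{|y|>x\})=O(x^{-\gamma})$. The first inequality gives the bound $O(t^\gamma)$ if $\gamma<1$, and the second gives it if $1<\gamma<2$. If $\varrho$ has bounded support, the second inequality gives $O(t^2)$.

Now let $d=1$ and $1<\gamma<2$, and assume only that $\PP(\pm Y>x)=c_\pm x^{-\al}+O(x^{-\gamma})$. Choose $\nu$ with these tail constants. Integration by parts gives
\[
\int(g(y)-g(0))\,\varrho(dy)=\int g'(y)G(y)\,dy,\qquad|G(y)|\le C(1+|y|)^{-\gamma}.
\]
For $g\in\cB_t$ with $\|g\|_\infty\le1$, subtract the drift $g'(0)\int G$. What remains is at most $t\int(t|y|\wedge2)|G(y)|\,dy=O(t^\gamma)$.

\subsection{Optimality of Theorem \ref{t:2}}\label{a:sharp}
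Split $[n]$ into blocks of size $D$. Take independent Pareto variables $\xi_j$, and an independent fair $\{0,1\}$-valued coin for each block. Let $X_j$ be $\xi_j$ times the coin of its block. Use the rule $\overline A=A$, with $B_j$ the block of $j$. The hypotheses of Theorem \ref{t:2} hold with $\gamma=\min(2\al,2)$, and with $K$ independent of $D$.

Suppose that $D\epsilon_n\to0$. Let $\lambda=tn^{-1/\al}$ with $1\le t\le2$, and put $y=\E e^{i\lambda\xi_1}-1$. Then $y/\fp(n^{-1/\al})$ converges uniformly to a nonzero multiple $y_0(t)$ of $t^{\al\wedge1}$. Moreover,
\[
\log\E e^{i\lambda S_n}=\frac nD\log\frac{1+(1+y)^D}2=\frac{ny}2+\frac{n(D-2)}8y^2+O(nD^2|y|^3),
\]
while $\log\E e^{i\lambda Z_n}=ny/2+O(n\lambda^2)$. The ratio of the two characteristic functions is therefore
\[
1+\tfrac18D\epsilon_n\big(y_0(t)^2+o(1)\big)+O(\epsilon_n).
\]
Translate $n^{-1/\al}S_n$ and $n^{-1/\al}Z_n$ by the same constant, so that the second has the law of $Z$, and call the first $W$. Fix a Schwartz function $g(x)=\int_1^2e^{itx}\phi(t)\,dt$ such that $\int\phi(t)y_0(t)^2\,\E e^{itZ}dt\ne0$. If $D$ exceeds a large constant and $n$ is large, then
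\[
|\E g(W)-\E g(Z)|\ge cD\epsilon_n.
\]
The function $g$ is bounded and Lipschitz, and $g'$ is integrable. So each of $\dko$, $\dwb$ and $\dtv$ is at least $cD\epsilon_n$.

\end{document}
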